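\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,cite}
\def\cL{{\cal L}}
\def\cO{{\cal O}}
\def\cQ{{\cal Q}}
\def\Qp{Q^{(+)}}
\def\Qm{Q^{(-)}}
\def\tQp{\tilde Q^{(+)}}
\def\tQm{\tilde Q^{(-)}}
\def\TR{\mathrm{Tr}}

\begin{document}

\title{An exact $\boldsymbol{\Delta I=\frac12}$ rule in the chiral limit of two-colour QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\Delta I=\frac12$ rule is attributed to a cancellation between two quark-line topologies, which has been found in models and in lattice simulations. In QCD with two colours it can be derived analytically, without any hadronic model. The ratio of the two topologies tends to $-1$ in the chiral limit, the penguin-like topology adds constructively, and $A_2/A_0$ vanishes. The enhancement is fixed by a sum rule that holds to all orders in $\alpha_s$ and is positive by a QCD inequality. The complete lowest-order $K\to\pi\pi$ amplitudes are given. The result holds for any pseudoreal colour representation, and it is reversed for real ones. It does not determine the three-colour amplitudes.
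\end{abstract}

\section{Effective Field Theory}

The two isospin amplitudes of $K\to\pi\pi$ differ by a large factor, $|A_0/A_2|\approx 22$. At lowest order (LO) in Chiral Perturbation Theory ($\chi$PT), the exchange of a $W$ boson is described by three couplings, one for each quark-line topology \cite{PdR,Pich}:
\begin{equation}\label{abc}
\cL_{\rm eff}=-\frac{G_F}{\sqrt2}\left\{a\,\langle \Qm L_\mu\rangle\langle \Qp L^\mu\rangle+b\,\langle \Qm L_\mu \Qp L^\mu\rangle+c\,\langle \Qm \Qp L_\mu L^\mu\rangle\right\}.
\end{equation}
Here $U$ is the meson matrix, $L_\mu=iF^2U^\dagger\partial_\mu U$ and $\langle\,\rangle$ is the flavour trace. The charge matrix $\Qp=Q^{(-)\dagger}$ has entries $\Qp_{12}=V_{ud}$ and $\Qp_{13}=V_{us}$. With three flavours only two combinations are observable, the octet and 27-plet couplings
\begin{equation}\label{g}
g_8=\tfrac35\,(a+b)-b+c\,,\qquad\qquad g_{27}=\tfrac35\,(a+b)\,.
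\end{equation}
The data give $|g_8|\approx3.6$ and $|g_{27}|\approx0.29$ \cite{RMP}.

Refs.~\cite{PdR,Pich} take $a=1$ and $c\approx0.3$ from the $1/N_C$ expansion. Having no model-independent calculation of $b$, they fit it to $g_{27}$, which gives $b\approx-0.52$ and $g_8\approx1.1$. Ref.~\cite{PdR} also noted that the remaining enhancement calls for a sizeable positive $\cO(1/N_C^2)$ term in $a$, compensated by $b$ in the sum $a+b$.

Lattice simulations have since observed the cancellation \cite{Boyle}, obtained $\mathrm{Re}A_0/\mathrm{Re}A_2=19.9\pm5.0$ \cite{Abbott}, and followed the couplings from $N_C=3$ to $N_C=6$ \cite{Donini}; see also the chiral analysis of Ref.~\cite{PRS}. The analytical calculations of the amplitudes \cite{BGB,BP,HPdR} all need a model or a truncation of the hadronic spectrum, while the inclusive analysis of Ref.~\cite{JP} constrains them only qualitatively. We know of no confining four-dimensional gauge theory in which the rule, or even the sign of $b$ for light quarks, has been derived analytically without such approximations.

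Such a derivation is possible for $N_C=2$. More generally, consider $N_f\ge3$ light quarks in a pseudoreal ($\eta=-1$) or real ($\eta=+1$) colour representation. The first class includes $SU(2)$ and all $Sp(N_C)$ theories with fundamental quarks. The $2N_f$ left-handed fields $\Psi=(q_L,q_R^c)$ then form a multiplet of the Pauli--G\"ursey group $SU(2N_f)$ \cite{PG}. Our only dynamical assumption is the usual one behind $\chi$PT: the theory confines, and a quark condensate breaks this group to $H=Sp(2N_f)$ or $H=SO(2N_f)$, respectively \cite{Peskin,Preskill}. We work at first order in $G_F$, with vanishing vacuum angle and without electromagnetism.

The Goldstone bosons are collected in a unitary matrix $\Sigma=\eta\,\Sigma^T$, transforming as $\Sigma\to g\Sigma g^T$. Their Lagrangian is \cite{Kogut,BL}
\begin{equation}\label{L2}
\cL_2=\frac{F^2}{8}\,\TR\left(D_\mu\Sigma D^\mu\Sigma^\dagger+\hat\chi\Sigma^\dagger+\Sigma\hat\chi^\dagger\right),\qquad
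\hat\chi=\begin{pmatrix}0&\chi^\dagger\\ \eta\chi^*&0\end{pmatrix},
\end{equation}
where $\TR$ runs over $2N_f$ indices, $\chi=2B_0\,\mathrm{diag}(m_q)$ and $D_\mu\Sigma=\partial_\mu\Sigma-i(A_\mu\Sigma+\Sigma A_\mu^T)$. The source $A_\mu$ couples to the currents of $\Psi$; the usual left and right sources correspond to $A_\mu=\mathrm{diag}(l_\mu,-r_\mu^T)$. Ordinary $\chi$PT is recovered when $\Sigma$ has the form of $\hat\chi$ with $\chi\to U$. The remaining Goldstone bosons are colour-singlet diquarks.

For a common Goldstone mass $M$, define $a$, $b$ and $c$ from the two-meson weak vertex at zero momentum transfer. We shall show that, up to $\cO(M^2\log^2M^2)$,
\begin{equation}\label{main}
a=a^r+\kappa\,\log\frac{\nu^2}{M^2}\,,\qquad
b=b^r+\eta\,\kappa\,\log\frac{\nu^2}{M^2}\,,\qquad
c=c^r-\frac{\eta}{2}\,\kappa\,\log\frac{\nu^2}{M^2}\,.
\end{equation}
The constants $a^r,b^r,c^r$ depend on the $\chi$PT scale $\nu$ but not on the light masses, and
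\begin{equation}\label{kappa}
\kappa=\frac{6}{(4\pi)^4F^6}\int_0^\infty dt\;\frac{M_W^2}{M_W^2+t}\;t\,f(t)\;>\;0\,.
\end{equation}
The function $f(t)=-t\,\Pi_{LR}(t)$ is the left--right current correlator of the massless theory at $t=-q^2$, normalized to $f(0)=F^2$.

The idea that diquark--antidiquark states drive the $\Delta I=\frac12$ rule is due to Stech, and was developed by Neubert and Stech in a model with effective coloured diquarks \cite{Stech}. Section~\ref{s:p0} adapts the sum rule of Das {\it et al} \cite{Das} in the form used for vacuum alignment \cite{Peskin,Preskill}. Golterman and Pallante found that an $\cO(p^0)$ operator without tree-level matrix elements can generate logarithms at LO, in their case as an artefact of quenching \cite{GP}. The new results are Eqs.~(\ref{main}) and (\ref{kappa}) and their consequences for kaon decays.

\section{$\boldsymbol W$ Exchange at $\boldsymbol{\cO(p^0)}$}\label{s:p0}

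In three-colour QCD a product of two left-handed currents has no realization without derivatives or quark masses. The larger Goldstone manifold allows one.

Take the chiral limit and a vacuum with constant orientation $\Sigma$. The adjoint representation of $SU(2N_f)$ splits into two inequivalent irreducible representations of $H$, the broken and the unbroken generators. The current two-point function therefore contains two invariant functions. It is also transverse, because the currents are conserved. At second order in a source of momentum $q$, the exact effective action is thus
\begin{equation}\label{twopoint}
\frac14\left(g^{\mu\nu}-\frac{q^\mu q^\nu}{q^2}\right)\left\{f_0(t)\,\TR(A_\mu A_\nu)+f(t)\,\TR(A_\mu\Sigma A_\nu^T\Sigma^\dagger)\right\}.
\end{equation}
For a mesonic orientation the last trace reduces to $-2\langle l_\mu U^\dagger r_\nu U\rangle$. This identifies $f$ with the left--right correlator, and comparison with (\ref{L2}) gives $f(0)=F^2$.

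Two known properties of $f$ are needed. The operator product expansion gives $f=\cO(1/t^2)$ at large $t$, up to logarithms \cite{SVZ}, so the integral (\ref{kappa}) converges. Witten's inequality states that $f(t)\ge0$ for all $t\ge0$ \cite{Witten}. Its proof uses only the positivity of the Euclidean measure and of the operator $m/(m^2-D\!\!\!\!/^{\;2})$, and applies to any vector-like gauge theory. Since $f$ is continuous and $f(0)>0$, it follows that $\kappa>0$.

Now set $A_\mu=\frac{g}{\sqrt2}\,\mathrm{diag}(W^+_\mu\Qp+W^-_\mu\Qm,0)$, and let $\Sigma_L$ be the upper-left block of $\Sigma$. The $\Sigma$-dependent part of (\ref{twopoint}) becomes $\frac{g^2}{4}f\,W^+_\mu W^-_\nu\langle\Qp\Sigma_LQ^{(-)T}\Sigma_L^\dagger\rangle$, times the transverse projector. The projector removes the gauge dependence of the $W$ propagator, whose contraction gives
\begin{equation}
3\int\frac{d^4q}{(2\pi)^4}\,\frac{-i\,f(-q^2)}{q^2-M_W^2}=-\frac{3}{16\pi^2}\int_0^\infty dt\;\frac{t\,f(t)}{M_W^2+t}\,.
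\end{equation}
With $g^2/M_W^2=8G_F/\sqrt2$, one obtains
\begin{equation}\label{L0}
\cL_0=-\frac{G_F}{\sqrt2}\;16\pi^2F^6\,\kappa\;\langle\Qp\,\Sigma_L\,Q^{(-)T}\,\Sigma_L^\dagger\rangle\,.
\end{equation}
No expansion in $\alpha_s$ or $1/N_C$ has been made.

There is no other $\cO(p^0)$ term. The exchanges involving a heavy quark, such as $(\bar s c)(\bar c d)$, contain one $\Psi$ and one $\bar\Psi$, and so do the bilinear counterterms. Their non-singlet part belongs to the adjoint of $SU(2N_f)$. That representation contains no $H$ singlet, so its expectation value vanishes in every vacuum $\Sigma$.

\section{Non-leptonic Topologies}\label{s:top}

A graph with one insertion of $\cL_0$, $n$ loops and vertices from $\cL_2$ is of $\cO(p^{2n})$ \cite{Weinberg}. Every vertex of $\cL_0$ contains a diquark and an antidiquark, and quark number is conserved. Hence $\cL_0$ gives no tree-level amplitude between mesons. At $\cO(p^2)$ it contributes through one closed diquark loop.

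The only other $\cO(p^2)$ contribution is the tree graph of the $\cO(p^2)$ weak Lagrangian. On mesons, chiral symmetry restricts it to the form (\ref{abc}), with constants $a^r,b^r,c^r$, plus the weak mass term. The latter can be rotated away and does not affect physical decays \cite{WMT}.

To compute the loop, write $U=u^2$ and
\begin{equation}
\Sigma=\xi\,e^{iX}\begin{pmatrix}0&1\\ \eta&0\end{pmatrix}\xi^T,\qquad
\xi=\begin{pmatrix}u^\dagger&0\\0&u^*\end{pmatrix},\qquad
X=\frac2F\begin{pmatrix}0&\phi\\ \phi^\dagger&0\end{pmatrix},
\end{equation}
where $\phi=\eta\,\phi^T$ is the diquark field. We use the standard building blocks
$u_\mu=i(u^\dagger\partial_\mu u-u\partial_\mu u^\dagger)$,
$\Gamma_\mu=\frac12(u^\dagger\partial_\mu u+u\partial_\mu u^\dagger)$ and
$\chi_+=u^\dagger\chi u^\dagger+u\chi^\dagger u$, so that $L_\mu=F^2u^\dagger u_\mu u$.
Then $\xi^\dagger\partial_\mu\xi=\hat\Gamma_\mu+\frac i2\hat u_\mu$, with $\hat\Gamma_\mu=\mathrm{diag}(\Gamma_\mu,-\Gamma_\mu^T)$ and $\hat u_\mu=\mathrm{diag}(u_\mu,u_\mu^T)$. With $\nabla_\mu X=\partial_\mu X+[\hat\Gamma_\mu,X]$, the part of (\ref{L2}) quadratic in $X$ is
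\begin{equation}
\frac{F^2}{8}\,\TR\left\{\nabla_\mu X\nabla^\mu X+\tfrac14\,[\hat u_\mu,X][\hat u^\mu,X]-\tfrac12\,X^2\,\mathrm{diag}(\chi_+,\chi_+^T)\right\}.
\end{equation}

Regard $\phi$ as a vector in the two-quark flavour space, $(A\otimes B)\,\phi=A\phi B^T$. It lies in the range of $P_\eta=\frac12(1+\eta P)$, where $P$ exchanges the two indices. The upper-right block of $[\hat u_\mu,X]$ is $\frac2F(u_\mu\phi-\phi u_\mu^T)$. The quadratic Lagrangian is therefore $-\phi^\dagger(\nabla^2+\sigma)\phi$, with connection $\Gamma_\mu\otimes1+1\otimes\Gamma_\mu$ and
\begin{equation}\label{sigma}
\sigma=\tfrac14\,(u_\mu\otimes1-1\otimes u_\mu)^2+\tfrac14\,(\chi_+\otimes1+1\otimes\chi_+)\,.
\end{equation}
Moreover, $\Sigma_L=\frac{2i\eta}{F}(u^\dagger\otimes u^\dagger)\,\phi+\cO(\phi^3)$. Denote by $-Y/(16\pi^2)$ the diquark propagator at coincident points in the meson background. The one-loop action generated by (\ref{L0}) is
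\begin{equation}\label{loop}
\cL_{\rm loop}=\frac{G_F}{\sqrt2}\;4F^4\kappa\;\mathrm{tr}\left[(\tQp\otimes\tQm)\,Y\right],\qquad \tilde Q^{(\pm)}=u\,Q^{(\pm)}u^\dagger .
\end{equation}

The matrix $Y$ is even in the meson fields, and we need it to second order. In the $\overline{\rm MS}$ scheme and in the basis of diquark mass eigenstates,
\begin{align}
Y^{(0)}_{ij}&=\delta_{ij}\,m_i^2\left[1+\log(\nu^2/m_i^2)\right],\nonumber\\
Y^{(2)}_{ij}&=\ell_{ij}(q^2)\,\sigma^{(2)}_{ij}+(m_j^2-m_i^2)\left[\ell_{ij}(q^2)-\ell_{ij}(0)\right]\omega_{ij}\,,\label{Y2}\\
\ell_{ij}(q^2)&=\int_0^1dx\;\log\frac{\nu^2}{x\,m_i^2+(1-x)\,m_j^2-x(1-x)\,q^2-i0}\,.\nonumber
\end{align}
Here $q$ is the momentum of the meson pair and $\partial_\mu\omega$ is the longitudinal part of the connection. The first term of $Y^{(2)}$ is the scalar bubble. To obtain the second, note that the transverse part of the connection drops out by Lorentz invariance. The longitudinal part is removed by $\phi\to e^{-\omega}\phi$, which shifts $\sigma$ by $[\omega,\sigma^{(0)}]$ and $Y$ by $-[\omega,Y^{(0)}]$.

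For equal masses, $Y^{(0)}\propto P_\eta$ adds only a constant to (\ref{loop}), and at $q=0$ one has $Y^{(2)}=\sigma^{(2)}P_\eta\log(\nu^2/M^2)$. Using $\mathrm{tr}(A\otimes B)=\langle A\rangle\langle B\rangle$, $\mathrm{tr}[(A\otimes B)P]=\langle AB\rangle$ and $\langle Q^{(\pm)}\rangle=0$,
\begin{align}
-4F^4\,\mathrm{tr}\left[(\tQp\otimes\tQm)\,\sigma P_\eta\right]
&=\langle\Qm L_\mu\rangle\langle\Qp L^\mu\rangle+\eta\,\langle\Qm L_\mu\Qp L^\mu\rangle\nonumber\\
&\quad-\frac\eta2\,\big\langle\{\Qm,\Qp\}\left(L_\mu L^\mu+F^4u^\dagger\chi_+u\right)\big\rangle\,.
\end{align}
The term with $\chi_+$ is the weak mass term, and the ordering $\Qp\Qm$ does not change strangeness. Comparison with (\ref{abc}) proves Eq.~(\ref{main}). The logarithm of the masses accompanies that of $\nu$, so it has the same coefficient when unequal masses go to zero at fixed ratios.

For two colours, and in any pseudoreal theory, the chiral limit therefore gives
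\begin{equation}\label{ratios}
a\to+\infty\,,\qquad \frac ba\to-1\,,\qquad \frac ca\to\frac12\,,\qquad g_8=\frac32\,\kappa\,\log\frac{\nu^2}{M^2}+\cO(1)\,,\qquad g_{27}=\cO(1)\,.
\end{equation}
Thus $b$ is negative for sufficiently light quarks, and its sign follows from Witten's inequality. The penguin-like topology supplies one third of the octet enhancement. In the $Sp(N_C)$ series both $f$ and $F^2$ are of $\cO(N_C)$, so $\kappa=\cO(1/N_C^2)$. This is a positive $\cO(1/N_C^2)$ contribution to $a$ which cancels in $a+b$, the kind of term that Ref.~\cite{PdR} was looking for.

For real representations the logarithm has coefficient $\frac65\kappa$ in $g_{27}$ and $-\frac3{10}\kappa$ in $g_8$. Hence $b/a\to+1$ and $g_8/g_{27}\to-\frac14$. Confinement and chiral symmetry breaking alone are therefore not enough to produce an octet enhancement.

\section{$\boldsymbol{K\to\pi\pi}$ Decays}

We now take $\eta=-1$, $N_f=3$ and $m_u=m_d$, and define $\Delta=m_K^2-m_\pi^2$ and $G=-\frac{G_F}{\sqrt2}V_{ud}V_{us}^*$. The diquarks can be written as $\phi_{ij}=\epsilon_{ijk}\,d_k^*/\sqrt2$. The field $d$ is a triplet with $\nabla_\mu d=(\partial_\mu+\Gamma_\mu)d$ and masses $(m_K,m_K,m_\pi)$. The identity
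\begin{equation}
\phi^\dagger(A\otimes B)\,\phi=\tfrac12\,d^\dagger\left[\langle A\rangle\langle B\rangle-\langle AB\rangle-\langle A\rangle B-\langle B\rangle A+\{A,B\}\right]d
\end{equation}
turns (\ref{sigma}) and the $\Delta S=1$ part of (\ref{L0}) into
\begin{equation}\label{triplet}
\sigma=\tfrac12\langle u_\mu u^\mu\rangle-\tfrac34\,u_\mu u^\mu+\tfrac14\left(\langle\chi_+\rangle-\chi_+\right),\qquad
\cL_0=32\pi^2F^4\kappa\,G\;d^\dagger\tilde\lambda\,d\,,
\end{equation}
where $\tilde\lambda=u\lambda u^\dagger$ and $\lambda_{ij}=\delta_{i3}\delta_{j2}$. This operator is a pure octet, so the loop does not contribute to $A_2$. The full octet action at $\cO(p^2)$ is
\begin{equation}\label{octet}
G F^4\,\big\langle\tilde\lambda\left(g_8^r\,u_\mu u^\mu-2\kappa\,Y\right)\big\rangle\,.
\end{equation}

We may add to $Y$ any multiples of the unit matrix and of $\chi_+$, because $\langle\tilde\lambda\rangle=0$ and $\langle\tilde\lambda\chi_+\rangle$ is the weak mass term. Let $\ell_0=\ell_{K\pi}(0)$ and $\ell_1=\ell_{K\pi}(m_\pi^2)$. Since $Y^{(0)}_{22}-Y^{(0)}_{33}=\Delta\,\ell_0$, the combination $Y'=Y+\frac14\ell_0\,\chi_+-{\rm const}$ can be made to vanish at $u=1$. This choice removes the $K\to{\rm vacuum}$ tadpole.

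It is enough to compute $K^0\to\pi^0\pi^0$. Put $u=e^{i\theta}$, with $\theta_{11}=-\theta_{22}=p\equiv\pi^0/(2F)$ and $\theta_{23}=k\equiv K^0/(\sqrt2F)$. To the required order,
\begin{equation}
u_\mu=-2\,\partial_\mu\theta\,,\qquad \Gamma_\mu=\tfrac12[\theta,\partial_\mu\theta]\,,\qquad \chi_+^{(2)}=-\{\theta,\{\theta,\chi\}\}\,.
\end{equation}
If a matrix $Z$ is even in $\theta$ and starts at second order, the cubic term of $\langle\tilde\lambda Z\rangle$ is
\begin{equation}\label{cubic}
i\,\langle[\theta,\lambda]\,Z\rangle=i\left[k\,(Z_{22}-Z_{33})+p\,Z_{23}\right].
\end{equation}
On shell, $(\partial p)^2\to(m_\pi^2-\frac12m_K^2)\,p^2$ and $\partial p\cdot\partial k\to\frac12m_K^2\,pk$. For $Z=u_\mu u^\mu$, Eq.~(\ref{cubic}) then equals $-4i\Delta\,kp^2$. The entries needed for the loop are
\begin{align}
\sigma^{(2)}_{22}&=-\tfrac12m_K^2\,p^2, & \sigma^{(2)}_{33}&=-2\Delta\,p^2, & \sigma^{(2)}_{23}&=(m_K^2-\tfrac12m_\pi^2)\,pk\,,\nonumber\\
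\chi^{(2)}_{+,22}&=-4m_\pi^2\,p^2, & \chi^{(2)}_{+,33}&=0\,, & \chi^{(2)}_{+,23}&=2(m_K^2+m_\pi^2)\,pk\,.
\end{align}
In addition, $\partial^\mu\Gamma_{\mu,23}=\frac12\Delta\,pk$ gives $\omega_{23}=-\Delta\,pk/(2m_\pi^2)$. Inserting these entries in (\ref{Y2}),
\begin{align}
Y'_{22}-Y'_{33}&=\left[2\Delta\,\ell_{\pi\pi}(m_K^2)-\tfrac12m_K^2\,\ell_{KK}(m_K^2)-m_\pi^2\,\ell_0\right]p^2\,,\nonumber\\
Y'_{23}&=\Big[(m_K^2-\tfrac12m_\pi^2)\,\ell_1+\tfrac12(m_K^2+m_\pi^2)\,\ell_0+\frac{\Delta^2}{2m_\pi^2}\,(\ell_1-\ell_0)\Big]\,pk\,.
\end{align}
By (\ref{octet}) and (\ref{cubic}), the loop shifts $g_8^r$ by $\kappa/(2\Delta)$ times the sum of the two square brackets. In the normalization of Ref.~\cite{RMP}, and up to a common phase, the complete LO amplitudes are
\begin{equation}\label{A02}
A_0=\sqrt2\,GF\Delta\left(g_8^r+\tfrac19\,g_{27}+\kappa\,{\cal H}\right),\qquad\qquad A_2=\tfrac{10}{9}\,GF\Delta\,g_{27}\,,
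\end{equation}
\begin{equation}\label{H}
{\cal H}=\ell_{\pi\pi}(m_K^2)+\frac1{4\Delta}\left[(3m_K^2-2m_\pi^2)\,\ell_0-m_K^2\,\ell_{KK}(m_K^2)+\frac{m_K^4}{m_\pi^2}\,(\ell_1-\ell_0)\right].
\end{equation}
For $m_\pi\to0$ this reduces to ${\cal H}=\frac32\log(\nu^2/m_K^2)+\frac{19}{8}+\frac{\pi}{4\sqrt3}+i\pi$.

The result passes three checks. Its scale dependence, $\frac32\log\nu^2$, agrees with (\ref{ratios}). The product $\Delta\,{\cal H}$ vanishes at $m_K=m_\pi$, as $SU(3)$ symmetry requires. Finally, for $m_K>2m_\pi$ one has $\mathrm{Im}\,{\cal H}=\pi\beta$, with $\beta=(1-4m_\pi^2/m_K^2)^{1/2}$. This is the value demanded by unitarity. Indeed, Eq.~(\ref{triplet}) gives a $K^0\to d_3\bar d_3$ amplitude $16\sqrt2\,\pi^2F^3\kappa\,G$. The unbroken symmetry equates the $d_3\bar d_3\to\pi^0\pi^0$ amplitude to the $\pi^+\pi^-\to\pi^0\pi^0$ one, $\Delta/F^2$. Their product times the phase-space factor $\beta/(16\pi)$ is $\sqrt2\,GF\Delta\,\pi\beta\kappa$.

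When the quark masses go to zero at a fixed ratio, the $\Delta I=\frac12$ rule becomes exact:
\begin{equation}\label{rule}
\frac{A_2}{A_0}=\frac{10\sqrt2\;g_{27}}{27\,\kappa\,\log(\nu^2/m_K^2)}\left[1+\cO\!\left(\frac1{\log(\nu^2/m_K^2)}\right)\right]\;\longrightarrow\;0\,.
\end{equation}
The approach is slow, but part of the enhancement does not need a large logarithm. If CP is conserved, $g_8^r$ and $g_{27}$ are real and cannot cancel the absorptive part. At LO, therefore,
\begin{equation}\label{bound}
|A_0|\;\ge\;\sqrt2\,|G|\,F\Delta\;\pi\beta\,\kappa\,,
\end{equation}
whatever the values of the $\cO(p^2)$ weak couplings.

\section{Penguin Operators and CP Violation}

With $V_{ud}V_{us}^*$ real, CP violation enters only through the heavy quarks. These do not contribute to $\cL_0$, so the CP-odd part of $g_8$ stays finite. The CP-violating phase of $A_0$ induced by the strong penguins thus vanishes as an inverse logarithm in the chiral limit.

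For $N_C=2$, the constant $\kappa$ is also related to the matrix element of the electroweak penguin $Q_8$. We use the operator basis of Ref.~\cite{PRS}, in any scheme that respects $SU(6)$ and the Fierz identities. The argument leading to (\ref{twopoint}) gives, at $\cO(p^0)$ and up to a constant,
\begin{equation}
(\bar\Psi\gamma^\mu A\Psi)(\bar\Psi\gamma_\mu B\Psi)\;\doteq\;h(\mu)\;\TR(A\Sigma B^T\Sigma^\dagger)\,.
\end{equation}
Since $\Sigma$ is antisymmetric, $Q_1\doteq-Q_2$. The strong-penguin combinations belong to the adjoint of $SU(6)$ and drop out. Matching to (\ref{L0}) yields $4h\,z_-=16\pi^2F^6\kappa$, where $z_-=z_2-z_1$ is the difference of the current--current Wilson coefficients. The same formula gives $Q_7\doteq-6h\,\langle\lambda U^\dagger\cQ U\rangle$, with $\cQ$ the quark charge matrix. The link between $Q_7$ and $\Pi_{LR}$ is known from three colours \cite{KPdR}.

After a Fierz transformation, $Q_7-\frac12Q_8$ is a product of colour-triplet scalar densities. These are components of the flavour-symmetric tensor $\Psi\Psi$ and of its conjugate. That tensor is irreducible under $Sp(6)$. By Schur's lemma, the only $Sp(6)$ singlet in the product is then the $SU(6)$ singlet, which conserves strangeness. Hence $Q_8\doteq2\,Q_7$. Defining the chiral-limit bag parameter through $Q_8\doteq-3B_8B_0^2F^4\langle\lambda U^\dagger\cQ U\rangle$, one finds
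\begin{equation}\label{local}
\kappa=z_-(\mu)\,B_8(\mu)\,\frac{B_0(\mu)^2}{(4\pi F)^2}\,,
\end{equation}
up to power corrections in the heavy masses.

This relation checks the normalization of (\ref{kappa}). For two colours, the leading short-distance term \cite{SVZ} is $f\simeq3\pi\alpha_sB_8B_0^2F^4/t^2$. Eq.~(\ref{kappa}) then gives
\begin{equation}
\frac{d\kappa}{d\log M_W^2}=\frac{9\alpha_s}{8\pi}\,\frac{B_8B_0^2}{(4\pi F)^2}\,,
\end{equation}
which reproduces the one-loop coefficient $z_-=1+\frac{3(N_C+1)}{N_C}\frac{\alpha_s}{4\pi}\log(M_W^2/\mu^2)$ at $N_C=2$.

As an illustration only, QCD-like inputs ($B_0=1.9$~GeV, $F=87$~MeV, $z_-=2$, $B_8=1$) would give $\kappa\approx6$. The bound (\ref{bound}) would then lie far above the factorized amplitude.

\section{Relation to Three Colours}

The enhancement survives when the diquarks are too heavy to be produced. Enlarge the gauge group from $SU(2)$ to $U(2)$, giving each quark unit charge under a $U(1)$ with a small coupling $\alpha_B$. This breaks the Pauli--G\"ursey group to the chiral group of ordinary QCD. With $T=\mathrm{diag}(1,-1)$ one has $\TR(T\Sigma T\Sigma^\dagger)=16\,\phi^\dagger\phi/F^2+{\rm const}$ at quadratic order. Exchange of the $U(1)$ boson in (\ref{twopoint}) therefore shifts $\sigma$ by
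\begin{equation}
m_D^2=\frac{3\alpha_B}{\pi F^2}\int_0^\infty dt\,f(t)\;>\;0\,.
\end{equation}
For $m_K\ll m_D\ll4\pi F$ the only light hadrons are the mesons, and the usual $\chi$PT applies. By (\ref{Y2}), its couplings are given by (\ref{main}) with $M\to m_D$, up to terms that vanish with $\alpha_B$. They are finite in the chiral limit, and as $\alpha_B\to0$ they obey (\ref{ratios}) with $g_8=\frac32\kappa\log(1/\alpha_B)+\cO(1)$.

The result can be tested by extending the four-flavour simulations of Ref.~\cite{Donini} to $N_C=2$. Their normalized $K\to\pi$ amplitudes are $A^\pm=a\pm b$, and both have finite chiral limits for $N_C\ge3$. For $N_C=2$, $A^+$ stays finite while $dA^-/d\log M^2\to-2\kappa$. The value of $\kappa$ can be measured independently through (\ref{kappa}).

For the gauge group $SU(3)$ the diquarks are coloured and the argument does not apply. We have not derived the sign of $b$ there, nor improved the numerical predictions for $A_0/A_2$ and $\varepsilon'/\varepsilon$. What has been shown is that, with one colour fewer, the pattern inferred from the data in Refs.~\cite{PdR,Pich} follows from symmetry and positivity, and that the corrections to $a=1$ are positive and unbounded.

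\end{document}
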